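\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathcal{K}}
\newcommand\D{\mathcal{D}}

\title[A generic dichotomy for the spectral theorem]{The spectral theorem:\\ a generic dichotomy for Borel homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be any analytic equivalence relation. We show that a Borel conjugacy invariant of unitary operators, taking $E$-classes as values, is constant on a comeager set unless the entire conjugacy problem is Borel reducible to $E$. The same holds for measure equivalence. This is the optimal form of the generic ergodicity theorem of Kechris and Sofronidis. It carries the generic dichotomies of Kanovei, Sabok, and Zapletal and of Shani from the Friedman-Stanley jumps to a turbulent equivalence relation.

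It follows that: (1) measure equivalence is in the spectrum of the meager ideal; (2) it is prime, in the sense of Clemens; (3) the relations to which it does not reduce are closed under Friedman-Stanley jumps, countable products, and increasing unions. We also show that the spectrum of the meager ideal is not closed under the Friedman-Stanley jump, answering a question of Shani.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $E$ be equivalence relations on standard Borel spaces $X$ and $Y$. A \textbf{Borel homomorphism} $f\colon F\to_B E$ is a Borel map $X\to Y$ satisfying
\[
x\mathrel{F}x'\implies f(x)\mathrel{E}f(x').
\]
Such a map attaches an invariant, namely an $E$-class, to each $F$-class. When the converse implication also holds, the invariant is complete and $f$ is a \textbf{reduction}. We write $F\leq_B E$ if a Borel reduction exists. At the other extreme, for Polish $X$, we call $f$ \textbf{generically constant} if some $E$-class has comeager preimage.

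The \textbf{Friedman-Stanley jump} $E^+$ relates two sequences in $Y^\N$ when they meet the same $E$-classes. For the jump $=^+$ of equality on $2^\N$, one of the two extremes always occurs.

\begin{thm}[{Kanovei-Sabok-Zapletal \cite[Theorem 6.24]{KSZ}}]\label{thm:ksz}
If $E$ is analytic and ${=^+}\not\leq_B E$, then all Borel homomorphisms from $=^+$ to $E$ are generically constant.
\end{thm}

Shani \cite{Sha} found the corresponding dichotomies for the iterated jumps $=^{+n}$, $n\leq\omega$, and targets which are classifiable by countable structures. He put them forward as a way of constructing reductions, and deduced several structural properties of the jumps.

The sources in these theorems are all classified by hereditarily countable sets. The basic classification theorem of analysis, the spectral theorem, uses invariants of a different kind. Let $P$ be the compact space of Borel probability measures on $2^\N$, with the weak$^*$ topology. \textbf{Measure equivalence} is the Borel relation
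\[
\mu\approx\nu\iff \mu\ll\nu\text{ and }\nu\ll\mu .
\]
Let $U(H)$ be the unitary group of a separable infinite dimensional Hilbert space, with the strong topology. By the spectral theorem, conjugacy on $U(H)$ is Borel bireducible with $\approx$ (see \cite{KS,Kec10}). Using Hjorth's theory of turbulence \cite{Hjo00}, Kechris and Sofronidis showed that countable structures retain nothing of these invariants.

\begin{thm}[Kechris-Sofronidis \cite{KS}]\label{thm:ks}
If $E$ is classifiable by countable structures, then all Borel homomorphisms to $E$ from $\approx$, or from conjugacy on $U(H)$, are generically constant.
\end{thm}

Turbulence rules out further targets \cite{KR}, \cite[Chapter 3]{LZ}. By itself it cannot rule out a target which is also turbulent, such as equality of sequences modulo $\ell^2$ or $c_0$.

\begin{prob}
Which equivalence relations can carry a non-trivial invariant of the generic measure, or of the generic unitary operator?
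\end{prob}

Our main result gives the complete answer: only those which can carry the whole spectral theorem.

\begin{thm}\label{thm:main}
For every analytic equivalence relation $E$, exactly one of the following holds.
\begin{itemize}
\item Measure equivalence is Borel reducible to $E$.
\item Every Borel homomorphism from measure equivalence to $E$ is generically constant.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:unitary}
The same dichotomy holds for conjugacy on $U(H)$.
\end{thm}

\begin{remark}
The proof converts any homomorphism $f$ which is not generically constant into a reduction: for comeager many continuous maps $t\mapsto\kappa_t$ from $2^\N$ to $P$, the map $\mu\mapsto f(\int\kappa_t\,d\mu(t))$ is one. So to reduce $\approx$ to a classification problem, one need not recover the measure class from the object built out of it. It is enough that the construction has meager fibers.
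\end{remark}

In the rest of the introduction we derive Theorem~\ref{thm:unitary} and the following consequences.
\begin{enumerate}
\item (Section~\ref{sec:spectrum}.) $\approx$ is in the spectrum of the meager ideal.
\item (Section~\ref{sec:prime}.) $\approx$ is prime.
\item (Section~\ref{sec:closure}.) If $\approx$ reduces to $E^+$ then it reduces to $E$. If it reduces to a countable product or an increasing union, then it reduces to one of the terms.
\end{enumerate}
Section~\ref{sec:ideas} explains the idea of the proof, and Section~\ref{sec:densities} collects facts about Baire category inside a measure class. The main construction is in Section~\ref{sec:construction}. In Section~\ref{sec:proof} it yields a canonization theorem for invariant relations of any finite arity, and then Theorem~\ref{thm:main}. Sections~\ref{sec:local} and~\ref{sec:counter} deal with jumps.

\subsection{The spectrum of the meager ideal}\label{sec:spectrum}

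An equivalence relation $F$ on a Polish space \textbf{retains its complexity on non-meager sets} if $F\leq_B F\restriction Z$ for all non-meager Borel $Z$. The relations bireducible with such an $F$ form the \textbf{spectrum of the meager ideal} \cite[Definition 1.16]{KSZ}. The next deduction follows \cite[Section 1.3]{Sha}.

\begin{cor}\label{cor:local}
Let $Z\subseteq P$ be a non-meager Borel set.
\begin{enumerate}
\item ${\approx}\leq_B{\approx\restriction Z}$.
\item If $E$ is analytic and ${\approx}\not\leq_B E$, then any $f\colon{\approx\restriction Z}\to_B E$ sends all but a meager part of $Z$ into one $E$-class.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{lem:basic}(4) gives $r\colon{\approx}\to_B{\approx\restriction Z}$ with $r(\mu)\approx\mu$ for comeager many $\mu$. Measure classes are meager, so $r$ is not generically constant. Theorem~\ref{thm:main} applied to $r$ gives (1), and applied to $f\circ r$ gives (2).
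\end{proof}

Shani \cite[Section 1.3]{Sha} asked whether the spectrum is closed under the Friedman-Stanley jump. It is not, so beyond countable structures there is a limit to how far generic dichotomies can be iterated.

\begin{thm}\label{thm:counter}
There is a $K_\sigma$ equivalence relation which is in the spectrum of the meager ideal, while its Friedman-Stanley jump is not.
\end{thm}

The proof, in Section~\ref{sec:counter}, is independent of the rest of the paper. We do not settle Shani's parallel question about countable products.

\subsection{Unitary operators}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
The atomless measures form dense $G_\delta$ sets $P_c\subseteq P$ and $P_c(\T)\subseteq P(\T)$. Binary expansion induces a homeomorphism between them which preserves $\approx$ in both directions, and we identify the two.

Fix an orthonormal basis $(e_n)_{n\in\N}$ of $H$. For $\sigma\in P_c$, orthonormalize $1,z,z^{-1},z^2,\dots$ in $L^2(\sigma)$, and let $C_\sigma\in U(H)$ be the matrix of multiplication by $z$ in the resulting basis. Each entry is a continuous function of finitely many moments of $\sigma$, so $C_\sigma$ is continuous in $\sigma$. Also, $C_\sigma$ and $C_\tau$ are conjugate if and only if $\sigma\approx\tau$.

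Let $L\leq U(H)$ be the stabilizer of $e_0$. Let $U_0$ be the set of $U$ for which $e_0$ is cyclic and has atomless spectral measure. Then
\[
P_c\times L\to U_0,\qquad (\sigma,W)\mapsto WC_\sigma W^{-1}
\]
is a homeomorphism. Indeed, given $U$, we recover $\sigma$ as the spectral measure of $e_0$, and $(We_n)_n$ by orthonormalizing $e_0,Ue_0,U^{-1}e_0,\dots$. In particular $U_0$ is $G_\delta$. It is also dense: for $\sigma$ of full support, $C_\sigma$ has a dense conjugacy class (see \cite{KS}), and its cyclic vectors are dense in $H$.

It follows that conjugacy classes are meager, so the alternatives are exclusive. Suppose conjugacy does not reduce to $E$. Then neither does $\approx$. If $f$ is a Borel homomorphism from conjugacy to $E$, then $\sigma\mapsto f(C_\sigma)$ sends a comeager set $C\subseteq P_c$ into one class, by Corollary~\ref{cor:local}(2). The image of $C\times L$ is comeager in $U(H)$, and $f$ sends it into the same class.
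\end{proof}

\begin{question}
Suppose $E$ is analytic and ${\approx}\not\leq_B E$. Is every Borel homomorphism from isomorphism of measure preserving transformations to $E$ generically constant?
\end{question}

\subsection{Primeness}\label{sec:prime}

Following Clemens \cite{Cle}, $F$ is \textbf{prime to} $E$ if every $f\colon F\to_B E$ has a fiber $Z=f^{-1}([y]_E)$ with $F\leq_B F\restriction Z$. It is \textbf{prime} if it is prime to every Borel $E$ to which it does not reduce. This is a strong form of regularity for definable cardinals. Theorem~\ref{thm:main} and Corollary~\ref{cor:local}(1) immediately give the following.

\begin{cor}\label{cor:prime}
If $E$ is analytic and ${\approx}\not\leq_B E$, then $\approx$ is prime to $E$. In particular, measure equivalence and conjugacy of unitary operators are prime.
\end{cor}

\subsection{Non-reduction to products and jumps}\label{sec:closure}

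In the analogy with cardinals the jump plays the role of the power set. The next theorem then says that $\approx$ behaves like an inaccessible cardinal. Let $\mathcal N$ be the class of analytic equivalence relations $E$ with ${\approx}\not\leq_B E$.

\begin{thm}\label{thm:closure}
Let $E$ be an analytic equivalence relation.
\begin{enumerate}
\item $\mathcal N$ is closed under countable products.
\item Suppose $p\colon E\to_B F$, where $F\in\mathcal N$, and $\approx$ does not reduce to the restriction of $E$ to any fiber of $p$. Then $E\in\mathcal N$.
\item If $E\in\mathcal N$ then $E^+\in\mathcal N$.
\item Suppose $R_n\subseteq E$ are in $\mathcal N$, $n\in\N$, and each $E$-class is a countable union of classes of the relations $R_n$. Then $E\in\mathcal N$.
\end{enumerate}
\end{thm}

Part (4) includes increasing unions and extensions of countable index.

\begin{proof}[Proof of (1) and (2)]
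A homomorphism into a countable product is generically constant if all its coordinates are. For (2), suppose $f$ reduces $\approx$ to $E$. By Corollary~\ref{cor:prime}, $\approx$ reduces to its restriction to a fiber of $p\circ f$, and so to the restriction of $E$ to a fiber of $p$.
\end{proof}

Parts (3) and (4) are proved in Section~\ref{sec:local}.

The map $(x_n)_n\mapsto\sum_n2^{-n-1}\delta_{x_n}$ reduces $=^+$ to $\approx$. So $\mathcal N$ contains all pinned analytic relations. These include the $F_\sigma$ relations and the orbit relations of Polish groups with a complete left invariant metric (see \cite[Chapter 17]{Kan}). Together with Theorem~\ref{thm:ks} this gives:

\begin{cor}
Let $E$ be obtained from pinned analytic relations and relations classifiable by countable structures by iterating, possibly transfinitely, the operations of Theorem~\ref{thm:closure}. Then all Borel homomorphisms from conjugacy on $U(H)$ to $E$ are generically constant.
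\end{cor}

For example, no Borel conjugacy invariant whose values are sequences modulo $c_0$ or $\ell^p$, $1\leq p\leq\infty$, distinguishes between generic unitary operators. The same goes for countable sets of such classes, countable sets of such sets, and so on.

\section{Some ideas and an obstacle}\label{sec:ideas}

We recall the proof of Theorem~\ref{thm:ksz}, as presented in \cite[Sections 2 and 6]{Sha}. By Mycielski's theorem one attaches to each real $t$ a countable set $\kappa_t$, so that distinct reals receive mutually generic sets. A countable set $A$ is sent to $\bigcup_{t\in A}\kappa_t$. To compare the images of $A$ and $B$, one uses that the images of $A\cap B$, $A\setminus B$ and $B\setminus A$ are mutually generic.

For measures, unions become integrals and the three pieces come from the Lebesgue decomposition. Mycielski's theorem is no longer enough, since it controls finitely many $\kappa_t$ at a time, and these are negligible for an atomless measure. Nor can all the integrals be placed in a given comeager set. They form a convex set, while the comeager set of measures which are irrational on every non-trivial clopen set contains no segment.

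We therefore ask for genericity only after a change of density. At each scale, finitely many measures on the cylinders of that scale form a fine net, and $\kappa$ can be made generic for all of them together. An arbitrary measure is moved onto the net by a small change of its density. The Baire category theorem, applied inside each measure class, then handles infinitely many scales at once.

\section{Densities}\label{sec:densities}

For $s\in2^{<\N}$ let $N_s$ be the corresponding cylinder. We metrize $P$ by
\[
d(\mu,\nu)=\sum_s4^{-|s|}\,|\mu(N_s)-\nu(N_s)|.
\]
The balls of $d$ are convex. Let $\|\cdot\|$ be the total variation norm and
\[
D(\mu)=\{\nu\in P:\nu\ll\mu\},\qquad[\mu]=\{\nu\in P:\nu\approx\mu\}.
\]
\emph{These two sets always carry the norm topology.} Their inclusions into $P$ are continuous. The space $D(\mu)$ is Polish, as a closed subset of $L^1(\mu)$. The function $g\mapsto\mu(\{g>0\})$ is lower semicontinuous on it, so $[\mu]$ is $G_\delta$ in $D(\mu)$. It is dense because it contains $(1-\epsilon)\nu+\epsilon\mu$ for all $\nu\in D(\mu)$ and $0<\epsilon<1$. If $\mu$ has full support, then $[\mu]$ is dense in $P$.

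We need a uniform parametrization of the classes. Let $\D$ be the Polish space of almost everywhere positive $g\in L^1[0,1]$ with integral $1$. For $\mu\in P$ let $q_\mu\colon[0,1]\to2^\N$ be the lexicographically non-decreasing map sending Lebesgue measure to $\mu$. Put
\[
g\cdot\mu=(q_\mu)_*(g\,dt).
\]
Thus $(g\cdot\mu)(N_s)=\int_a^{a+\mu(N_s)}g$, where $a$ is the $\mu$-measure of the set of points to the left of $N_s$. This is jointly continuous in $(g,\mu)$, and $g\cdot\mu\approx\mu$. For fixed $g$, the map $\mu\mapsto g\cdot\mu$ composes distribution functions with the homeomorphism $t\mapsto\int_0^tg$, so it is a homeomorphism of $P$. (In effect, the group of absolutely continuous homeomorphisms from \cite{Sol} is acting.) For atomless $\mu$ the map $q_\mu$ is an isomorphism of measure spaces, so $g\mapsto g\cdot\mu$ is an isometry of $\D$ onto $[\mu]$.

A subset of $P^k$ is \textbf{invariant} if it is closed under $\approx$ in each coordinate.

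\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Each measure class is meager in $P$.
\item An invariant subset of $P^k$ with the Baire property is meager or comeager.
\item If $C\subseteq P$ is comeager, then $C\cap[\mu]$ is comeager in $[\mu]$ for comeager many $\mu$.
\item If $Z\subseteq P$ is Borel and non-meager, there is $r\colon{\approx}\to_B{\approx\restriction Z}$ with $r(\mu)\approx\mu$ for comeager many $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\{\nu:\nu\perp\mu\}=\{\nu:\|\nu-\mu\|=2\}$ is $G_\delta$, by lower semicontinuity of the norm. It is dense, since it contains the finitely supported measures avoiding the atoms of $\mu$.

(2) The homeomorphisms $\mu\mapsto g\cdot\mu$, applied in each coordinate separately, generate a group with a dense orbit in $P^k$. Apply the topological zero-one law \cite[8.46]{Kec95}.

(3) For each $g$, comeager many $\mu$ satisfy $g\cdot\mu\in C$. Apply the Kuratowski-Ulam theorem.

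(4) Let $B$ be the set of atomless $\mu$ for which $Z\cap[\mu]$ is non-meager in $[\mu]$. Equivalently, $g\cdot\mu\in Z$ for non-meager many $g$. Then $B$ is invariant and Borel \cite[16.1]{Kec95}. It is non-meager by Kuratowski-Ulam, hence comeager. Uniformization for large sections \cite[18.6]{Kec95} gives a Borel $r\colon B\to Z$ with $r(\mu)\approx\mu$. Extend $r$ by a constant off $B$.
\end{proof}

\section{The main construction}\label{sec:construction}

A \textbf{kernel} is a continuous map $\kappa\colon2^\N\to P$, $t\mapsto\kappa_t$. The kernels form a Polish space $\K$ under the uniform metric $d_\infty$. Define
\[
\kappa\mu=\int\kappa_t\,d\mu(t).
\]
The map $\mu\mapsto\kappa\mu$ is continuous and affine, and
\begin{equation}\label{eq:lip}
d(\kappa\mu,\kappa'\mu)\leq d_\infty(\kappa,\kappa').
\end{equation}
A Borel set is $\kappa\mu$-null exactly when it is $\kappa_t$-null for $\mu$-almost all $t$. So $\mu\approx\nu$ implies $\kappa\mu\approx\kappa\nu$.

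The following takes the place of Mycielski's theorem.

\begin{prop}\label{prop:myc}
Let $C\subseteq P^k$ be comeager. Then comeager many $\kappa\in\K$ have the following property. For \emph{all} pairwise singular $\mu_1,\dots,\mu_k\in P$ there are $\nu_i\approx\mu_i$ with $(\kappa\nu_1,\dots,\kappa\nu_k)\in C$.
\end{prop}

We need two lemmas. The first is a weak form of the known openness of convex combinations of measures (compare \cite{DE}).

\begin{lemma}\label{lem:mix}
Let $w^1,\dots,w^k$ be probability vectors on a finite set $I$, with pairwise disjoint supports. Define $m\colon P^I\to P^k$ by $m(\lambda)_i=\sum_uw^i_u\lambda_u$. If $U\subseteq P^k$ is dense open, so is $m^{-1}(U)$. Hence preimages of comeager sets are comeager.
\end{lemma}
\begin{proof}
Since $m$ is continuous, only density is at issue. Let $O\subseteq P^I$ be non-empty and open. Choose $\lambda\in O$ whose coordinates have full support. Choose $n$ and $\delta>0$ so that $\delta<\lambda_u(N_s)$ for all $u\in I$ and $s\in2^n$, and so that $O$ contains every $\lambda'$ with $|\lambda'_u(N_s)-\lambda_u(N_s)|<\delta$ for all such $u,s$.

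Put $\bar\rho=m(\lambda)$, and take $\rho\in U$ with $|\rho_i(N_s)-\bar\rho_i(N_s)|<\delta$ for all $i$ and $s\in2^n$. Then $\rho_i(N_s)>0$. For $u$ in the support of $w^i$ let
\[
\lambda'_u=\sum_{s\in2^n}\bigl(\lambda_u(N_s)+\rho_i(N_s)-\bar\rho_i(N_s)\bigr)\,\rho_i(\,\cdot\mid N_s).
\]
The coefficients are positive and sum to $1$. For the remaining $u$ let $\lambda'_u=\lambda_u$. Then $\lambda'\in O$ and $m(\lambda')=\rho$.
\end{proof}

Let $L_n$ be the set of $(\nu_1,\dots,\nu_k)\in P^k$ such that the $k$ vectors $(\nu_i(N_u))_{u\in2^n}$ have entries in $4^{-n}\Z$ and pairwise disjoint supports. This set is compact, and only finitely many tuples of vectors occur.

\begin{lemma}\label{lem:round}
Let $\nu_1,\dots,\nu_k$ be pairwise singular and $\epsilon>0$. For all sufficiently large $n$ there is $(\nu'_1,\dots,\nu'_k)\in L_n$ with $\nu_i'\ll\nu_i$ and $\|\nu'_i-\nu_i\|<\epsilon$.
\end{lemma}
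\begin{proof}
We may assume $\epsilon<1$. By inner regularity there are pairwise disjoint compact sets, and hence pairwise disjoint clopen sets $C_i$, with $\nu_i(C_i)>1-\epsilon/4$. Let $n$ be so large that $2^{-n}<\epsilon/4$ and each $C_i$ is a union of cylinders of length $n$.

Define a vector $w^i$ on $2^n$ as follows. If $N_u\subseteq C_i$, round $\nu_i(N_u)$ down to a multiple of $4^{-n}$. Set the other entries to $0$. The mass lost is a multiple of $4^{-n}$ and is less than $\epsilon/4+2^{-n}<\epsilon/2$. Add it to one entry $u$ with $N_u\subseteq C_i$ and $\nu_i(N_u)>0$. Let
\[
\nu'_i=\sum_{w^i_u>0}w^i_u\,\nu_i(\,\cdot\mid N_u).
\]
Then $\nu_i'\ll\nu_i$ and $\|\nu'_i-\nu_i\|=\sum_u|w^i_u-\nu_i(N_u)|<\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:myc}]
For a dense open $U\subseteq P^k$ let
\[
\K(U,n)=\{\kappa\in\K:(\kappa\nu_1,\dots,\kappa\nu_k)\in U\text{ for all }(\nu_1,\dots,\nu_k)\in L_n\}.
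\]
This set is open, by \eqref{eq:lip} and the compactness of $L_n$.

We check that $\bigcup_{n\geq l}\K(U,n)$ is dense for every $l$. Any kernel can be approximated by one which takes a constant value $\lambda_u$ on each $N_u$, $u\in2^n$, for some $n\geq l$. For such a kernel $\kappa\nu=\sum_u\nu(N_u)\lambda_u$. So it belongs to $\K(U,n)$ as soon as $\lambda=(\lambda_u)_u$ lies in finitely many sets of the form $m^{-1}(U)$. By Lemma~\ref{lem:mix} this holds after an arbitrarily small change of $\lambda$.

Take dense open sets $U_j$ with $\bigcap_jU_j\subseteq C$. Comeager many $\kappa$ satisfy
\[
(\forall j)(\exists^\infty n)\ \kappa\in\K(U_j,n).
\]
Fix such a $\kappa$ and pairwise singular $\mu_1,\dots,\mu_k$. In the Polish space $\prod_iD(\mu_i)$ consider the open sets
\[
V_j=\{(\nu_1,\dots,\nu_k):(\kappa\nu_1,\dots,\kappa\nu_k)\in U_j\}.
\]
Every tuple in this space is pairwise singular. Applying Lemma~\ref{lem:round} with a large $n$ for which $\kappa\in\K(U_j,n)$, we see that $V_j$ is dense. By the Baire category theorem, $\bigcap_jV_j$ meets the dense $G_\delta$ set $\prod_i[\mu_i]$.
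\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Canonization}

Given $\mu_1,\dots,\mu_k\in P$, let $\lambda$ be their average. For non-empty $S\subseteq\{1,\dots,k\}$ let
\[
A_S=\Bigl\{t:\ \frac{d\mu_i}{d\lambda}(t)>0\text{ exactly for }i\in S\Bigr\}.
\]
The \textbf{pattern} of $(\mu_1,\dots,\mu_k)$ is $\pi=\{S:\lambda(A_S)>0\}$. It lists the non-empty regions in the Venn diagram of the $k$ measure classes. The measures $\lambda_S=\lambda(\,\cdot\mid A_S)$, $S\in\pi$, are pairwise singular.

Define $a_\pi\colon P^\pi\to P^k$ by letting $a_\pi(\rho)_i$ be the average of those $\rho_S$ with $i\in S$. Then $\mu_i\approx a_\pi((\lambda_S)_S)_i$ for each $i$.

\begin{thm}\label{thm:canon}
Let $R\subseteq P^k$ be invariant and analytic. For comeager many $\kappa\in\K$, the following holds for every tuple $(\mu_1,\dots,\mu_k)$, with $\pi$ its pattern:
\[
(\kappa\mu_1,\dots,\kappa\mu_k)\in R\iff a_\pi^{-1}(R)\text{ is comeager}.
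\]
\end{thm}
\begin{proof}
Each $a_\pi^{-1}(R)$ is invariant and analytic. By Lemma~\ref{lem:basic}(2), either it or its complement is comeager. Call the comeager one $C_\pi$. Let $\kappa$ satisfy Proposition~\ref{prop:myc} for each of the finitely many sets $C_\pi$.

Given a tuple with pattern $\pi$, find $\nu_S\approx\lambda_S$ with $\rho=(\kappa\nu_S)_{S\in\pi}\in C_\pi$. As $\kappa$ is affine and respects $\approx$, we have $\kappa\mu_i\approx a_\pi(\rho)_i$. Therefore $(\kappa\mu_1,\dots,\kappa\mu_k)\in R$ if and only if $\rho\in a_\pi^{-1}(R)$, that is, if and only if $C_\pi=a_\pi^{-1}(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The alternatives are exclusive by Lemma~\ref{lem:basic}(1). Suppose $f\colon{\approx}\to_B E$ is not generically constant, and define
\[
\mu\mathrel{R}\nu\iff f(\mu)\mathrel{E}f(\nu).
\]
Then $R$ is an analytic equivalence relation containing $\approx$, with no comeager class. Take $\kappa$ as in Theorem~\ref{thm:canon}. We show that $\mu\mapsto\kappa\mu$ reduces $\approx$ to $R$, so that $\mu\mapsto f(\kappa\mu)$ reduces $\approx$ to $E$.

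Equivalent measures have equivalent, hence $R$-related, images. It remains to show that $a_\pi^{-1}(R)$ is not comeager when $\pi$ is the pattern of an inequivalent pair. There are three cases, as in \cite{KSZ}. Write $a*b=(a+b)/2$.

\subsection*{Case a} The two measures are singular. Here $a_\pi^{-1}(R)$ is $R$ itself. Each $R$-class is meager by Lemma~\ref{lem:basic}(2), so $R$ is meager by Kuratowski-Ulam.

\subsection*{Case b} One measure is absolutely continuous with respect to the other. Suppose that $a\mathrel{R}a*b$ for comeager many $(a,b)$. By symmetry $b\mathrel{R}a*b$ for comeager many $(a,b)$ too. Then $R$ is comeager, contrary to Case a.

\subsection*{Case c} All three regions are present. Suppose that $a*c\mathrel{R}b*c$ for comeager many $(a,b,c)$. Then for comeager many $(a,b,c,e)$,
\[
a*c\ \mathrel{R}\ b*c=c*b\ \mathrel{R}\ e*b.
\]
But by Case a and Lemma~\ref{lem:mix}, $(a*c,e*b)\notin R$ for comeager many $(a,b,c,e)$. This contradiction completes the proof. \qed

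\section{Local homomorphisms}\label{sec:local}

We now finish the proof of Theorem~\ref{thm:closure}. The next lemma is an instance of Hjorth's argument with local orbits \cite{Hjo00}, which convexity makes especially short. For a related use of turbulence with jumps and unions, see \cite{KR}.

\begin{lemma}\label{lem:turb}
Let $R$ be an analytic equivalence relation on $P$, and let $O\subseteq P$ be open. Suppose that for non-meager many $\mu$, some $R$-class meets $[\mu]\cap O$ in a non-meager subset of $[\mu]$. Then there is a non-meager Borel $Z\subseteq O$ with $({\approx}\restriction Z)\subseteq R$.
\end{lemma}
\begin{proof}
For rational $\epsilon>0$, let $A_\epsilon$ be the set of atomless $\mu\in O$ whose $R$-class is comeager in the ball $\{\nu\in[\mu]:\|\nu-\mu\|<\epsilon\}$. Expressing this through $\D$, we see that $A_\epsilon$ is analytic \cite[29.22]{Kec95}.

Let $\mu$ be atomless and as in the hypothesis. Some $R$-class $c$ is comeager in a non-empty norm open $V\subseteq[\mu]\cap O$, and then $c\cap V\subseteq\bigcup_\epsilon A_\epsilon$. By Lemma~\ref{lem:basic}(3), $\bigcup_\epsilon A_\epsilon$ is not meager in $P$.

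Fix $\epsilon$, a non-empty convex open $W\subseteq O$, and a Borel set $Z_0\subseteq A_\epsilon\cap W$ which is comeager in $W$. Apply Lemma~\ref{lem:basic}(3) to $Z_0\cup(P\setminus W)$. We get a Borel $Z\subseteq Z_0$, comeager in $W$, such that $Z_0\cap[\mu]$ is norm dense in $W\cap[\mu]$ for each $\mu\in Z$.

Let $\mu\approx\nu$ be in $Z$. The segment between them lies in $W\cap[\mu]$. So they are joined by a finite chain in $Z_0\cap[\mu]$ with steps of norm less than $\epsilon$. The $\epsilon$-balls around two consecutive points intersect, and the $R$-classes of both points are comeager in the intersection. Hence these classes coincide, and $\mu\mathrel{R}\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(3)]
Let $f=(f_i)_i\colon{\approx}\to_B E^+$. Fix $i$ and a non-empty open $O\subseteq P$. If $\mu$ has full support, then $[\mu]\cap O$ is non-empty and norm open, and $f_i$ maps it into countably many $E$-classes. So Lemma~\ref{lem:turb} applies to the pullback of $E$ by $f_i$. By Corollary~\ref{cor:local}(2), some $E$-class has non-meager preimage under $f_i$ inside $O$.

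Let $i$ vary, and let $O$ range over a countable base. We obtain countably many $E$-classes $c_l$ such that, for comeager many $\mu$, every $f_i(\mu)$ lies in $\bigcup_lc_l$. Each set $\{\mu:\exists i\ f_i(\mu)\in c_l\}$ is invariant and analytic, so meager or comeager. Thus $f$ is generically constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(4)]
Let $f\colon{\approx}\to_B E$, and let $R_n'$ be the pullback of $R_n$ by $f$. Each $[\mu]$ is covered by countably many classes of the relations $R'_n$. So some $R'_n$ satisfies the hypothesis of Lemma~\ref{lem:turb} with $O=P$. By Corollary~\ref{cor:local}(2), $f$ maps a non-meager set into one $R_n$-class, and so into one $E$-class. The preimage of that $E$-class is invariant, hence comeager.
\end{proof}

\section{A jump outside the spectrum}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. The idea is that Baire category bounds how slowly two inequivalent members of a generic countable set can drift apart, while a reduction cannot respect any such bound.

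Let $X=\prod_{n\in\N}\Z/(n+1)$, with its Haar probability measure. Write $|a|$ for the distance from $a$ to $0$ in its cycle. In this section,
\[
\|x\|_N=\max_{n<N}|x(n)|,\qquad\|x\|=\sup_N\|x\|_N,\qquad G=\{x:\|x\|<\infty\}.
\]
Let $B$ be the coset equivalence relation of the $\sigma$-compact subgroup $G$.

The relation $B$ retains its complexity on non-meager sets. Indeed, by the usual description of comeager sets in a product of finite sets, a non-meager Borel set contains all points which agree with some fixed $x_0$ off some infinite $J\subseteq\N$. Choose distinct coordinates $j(n,b)\in J$ with $j(n,b)\geq n$, for $n\in\N$ and $b\in\Z/(n+1)$. Send $x$ to the point which has $|x(n)-b|$ at $j(n,b)$ and agrees with $x_0$ elsewhere. This map preserves $\|x-y\|$.

Assume, towards a contradiction, that $B^+$ is in the spectrum. For increasing $h\in\N^\N$, consider the subgroup
\[
S_h=\{z\in X:\|z\|_{h(k)}=o(k)\}\supseteq G.
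\]
Call $(y_i)_i\in X^\N$ \textbf{$h$-separated} if no difference $y_i-y_j$ lies in $S_h\setminus G$.

\begin{claim}
For some $h$ there is a Borel reduction $f$ of $B^+$ to itself whose values are all $h$-separated.
\end{claim}
\begin{proof}
Let $F$, on a Polish space $Y$, witness that $B^+$ is in the spectrum, and let $g=(g_i)_i$ reduce $F$ to $B^+$. Let $n_{ijk}(y)$ be the least $N$ with $\|g_i(y)-g_j(y)\|_N\geq k$, or $0$ if there is none. These functions are continuous on a dense $G_\delta$ set $Y_0$. Choose $h$ eventually dominating $k\mapsto n_{ijk}(y)$, for all $i,j$ and all $y$ in a countable dense subset of $Y_0$. Then
\[
Y_1=\{y\in Y_0:(\forall i,j)(\exists^\infty k)\ n_{ijk}(y)\leq h(k)\}
\]
is a dense $G_\delta$ set, on which $g$ takes $h$-separated values. Compose $g$ with a reduction of $B^+$ to $F\restriction Y_1$.
\end{proof}

Fix $h$ and $f$, and a countable elementary submodel $M$ of a large $H_\theta$ containing them. Let $A=X\cap M$. For $x\in X$, let $\Phi(x)$ be the set of $G$-cosets listed by $f(e)$, where $e$ is any enumeration of $x+A$. Then
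\begin{equation}\label{eq:phi}
\Phi(x)=\Phi(x')\iff x-x'\in A+G.
\end{equation}

\begin{claim}
There are Borel maps $t_j\colon X\to X$, each in $M$, such that $\Phi(x)=\{t_j(x)+G:j\in\N\}$ for almost all $x$.
\end{claim}
\begin{proof}
We force over the transitive collapse of $M$. Let $x$ be random over $M$, and let $e,e'$ be mutually generic enumerations of $x+A$ over $M[x]$. Given $i$, some pair of conditions $(p,p')$ in the generic filter forces $\|f(\dot e)_i-f(\dot e')_{i'}\|\leq K$, for some $i'$ and $K$. In $M[x]$, choose a decreasing sequence below $p'$ which decides the coordinates of $f(\dot e')_{i'}$ one by one, and let $z$ be the resulting point. Then $p$ forces $\|f(\dot e)_i-z\|\leq K$. So every coset in $\Phi(x)$ meets $M[x]$.

The set of $z\in X\cap M[x]$ with $z+G\in\Phi(x)$ is non-empty. It is uniformly definable in $M[x]$, as the set of $z$ forced to be $B$-related to a term of $f(\dot e)$. Let $(t_j)_j$ list the Borel maps $t\in M$ for which random forcing forces $t(\dot x)$ into this set. By mixing names, each member of the set is some $t_j(x)$.
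\end{proof}

For all $j$ and all $v\in X$,
\begin{equation}\label{eq:gap}
t_j(x+v)-t_j(x)\notin S_h\setminus G\quad\text{for almost all }x.
\end{equation}
For $v\in A$ this holds because $\Phi(x+v)=\Phi(x)$ and the values of $f$ are $h$-separated. It follows for all $v$ by elementarity.

Let $u_{k,n}\in X$ have $k$ at coordinate $n$ and $0$ elsewhere. We will use that $v\mapsto t_j(\,\cdot+v)$ is continuous for convergence in measure.

\begin{claim}\label{cl:tight}
For all $j,k$ and $\delta>0$ there is $K$ such that, for all large $n$, we have $\|t_j(x+u_{k,n})-t_j(x)\|\leq2K$ outside a set of $x$ of measure at most $2\delta$.
\end{claim}
\begin{proof}
Let $F_K$ be the set of $v\in X$ for which
\[
\{x:\min_{i\leq K}\|t_j(x+v)-t_i(x)\|>K\}
\]
has measure at most $\delta$. It is closed, by lower semicontinuity of $\|\cdot\|$ and Fatou's lemma. By \eqref{eq:phi} the sets $F_K$ cover $G$. The Baire category theorem in the compact set $\{v:\|v\|\leq k\}$ gives $K$ and a finitely supported $\sigma$ with $\sigma+u_{k,n}\in F_K$ for all large $n$.

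Put $s_i(x)=t_i(x-\sigma)$. For large $n$, outside a set of measure at most $\delta$ there is $i\leq K$ with $\|t_j(x+u_{k,n})-s_i(x)\|\leq K$. For each $i$, the measure of
\[
\{x:\|t_j(x)-s_i(x)\|>K\geq\|t_j(x+u_{k,n})-s_i(x)\|\}
\]
tends to $0$ as $n\to\infty$, because the strict inequality is witnessed at a single coordinate and $u_{k,n}\to0$. The triangle inequality finishes the proof.
\end{proof}

For $k\geq1$, use Claim~\ref{cl:tight} to choose an integer $K_k\geq1$ and put $T_k=K_1+\dots+K_k$. Then choose $v_k=u_{k,n_k}$, with $n_k\geq2k$ increasing and sufficiently large. These choices can be made so that the following holds outside a set of $x$ of measure less than $2^{-k}$:
\begin{quote}
for all $j\leq k$, the point $t_j(x+v_k)-t_j(x)$ has norm at most $K_k$ and vanishes below coordinate $h(kT_k)$.
\end{quote}
For a set $I$ of positive integers let $v_I=\sum_{k\in I}v_k$. Since $\|v_k\|=k$, these points meet uncountably many $G$-cosets. Fix $I$ with $v_I\notin A+G$.

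Fix $j<l$ and let $v=\sum_{k\in I,\,k\geq l}v_k$, so that $v-v_I\in G$. Add the terms of $v$ to $x$ one at a time, and pass to the limit in measure. Outside a set of $x$ of measure at most $2^{1-l}$, the point $z=t_j(x+v)-t_j(x)$ then satisfies
\[
\|z\|_{h((k+1)T_{k+1})}\leq T_k\quad\text{for all }k\geq 1.
\]
If $kT_k\leq p<(k+1)T_{k+1}$, this gives $\|z\|_{h(p)}\leq p/k$. So $z\in S_h$, and by \eqref{eq:gap}, $z\in G$ for almost all such $x$. For these $x$,
\[
t_j(x)+G\in\Phi(x+v)=\Phi(x+v_I).
\]
Likewise $y=x+v$ satisfies $t_j(y)+G\in\Phi(x)=\Phi(y-v_I)$.

Letting $l\to\infty$, we get $\Phi(x)\subseteq\Phi(x+v_I)$ for almost all $x$, and $\Phi(y)\subseteq\Phi(y-v_I)$ for almost all $y$. Hence $\Phi(x)=\Phi(x+v_I)$ almost everywhere. This contradicts \eqref{eq:phi} and proves Theorem~\ref{thm:counter}. \qed

\end{document}
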